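# Two Cantor sets and one checkerboard: a short proof of the Lavrentiev gap without a dimensional threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balci, Diening and Surnachev proved that the Lavrentiev gap occurs for variable exponent, double phase and weighted energies even when the exponents do not cross the dimension. We give a short, self-contained proof of all four of their main theorems. One construction covers every exponent: Zhikov's checkerboard, with the two coordinates replaced by the distances to two Cantor sets. The obstruction to smooth approximation is the fundamental theorem of calculus. The same proof gives linear boundary data and, for the first two models, counterexamples of any prescribed Hölder exponent below one.

## 1. Statement and background

Let $d\ge2$, $n=d-1$ and $\Omega=(-1,1)^d$. We write points as $z=(x,t)\in\mathbb R^n\times\mathbb R$, and also use $t$ for the last coordinate function. For an integrand $\phi(z,\xi)$, $\xi\ge0$, put
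$$\mathcal F(w)=\int_\Omega\phi(z,|\nabla w|)\,dz,\qquad W=\{w\in W^{1,1}(\Omega):\mathcal F(w)<\infty\}.$$
The norm on $W$ is $\|w\|_1+\|\nabla w\|_\phi$, where $\|f\|_\phi=\inf\{\lambda>0:\int_\Omega\phi(z,|f|/\lambda)\le1\}$. Let $W_0=W\cap W^{1,1}_0(\Omega)$. Let $H$ and $H_0$ be the closures in $W$ of $C^\infty(\Omega)\cap W$ and of $C_c^\infty(\Omega)$.

We say that $\phi$ **has a gap** if all three of the following hold.

* **(G1)** $H\ne W$ and $H_0\ne W_0$.
* **(G2)** There is a continuous linear functional $\mathcal S$ on $W$ with $\inf_{W_0}(\mathcal F+\mathcal S)<\inf_{H_0}(\mathcal F+\mathcal S)=0$.
* **(G3)** For some $M>0$, the boundary datum $g=Mt$ satisfies $\inf_{g+W_0}\mathcal F<\inf_{g+H_0}\mathcal F$. In particular, the $W$-harmonic and $H$-harmonic functions with datum $g$, which are the two minimizers, differ.

**Theorem.** *Let $d\ge2$ and $0\le\gamma<1$.*

**(a)** *If $1<p^-<p^+<\infty$, there is a measurable $p:\Omega\to\{p^-,p^+\}$ such that $\xi^{p(z)}/p(z)$ has a gap.*

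**(b)** *If $1<p^-<p_0<p^+<\infty$, there is a uniformly continuous $p:\Omega\to[p^-,p^+]$ such that $\xi^{p(z)}/p(z)$ has a gap. It equals $p_0$ on a compact set $S$ of saddle points. For $\gamma=0$, $S$ is the contact set of* [2].

**(c)** *If $p>1$, $\alpha>0$ and*
$$q>p+\alpha\max\Big\{\frac1{1-\gamma},\frac{p-1}{d-1}\Big\},$$
*there is $0\le a\in C^\alpha(\overline\Omega)$ such that $\xi^p/p+a(z)\xi^q/q$ has a gap. Here $C^\alpha=C^{\lfloor\alpha\rfloor,\alpha-\lfloor\alpha\rfloor}$.*

**(d)** *If $1<p<\infty$, there are weights $a^-\le a\le a^+$, with $a^\pm$ in the Muckenhoupt class $\mathcal A_p$, such that $a(z)\xi^p/p$ has a gap. One can choose either $a$ or $1/a$ to be bounded.*

*In* (a)–(c), *the functions witnessing* (G1)–(G3) *are bounded, and belong to $C^{0,\gamma}(\overline\Omega)$ if $\gamma>0$.*

The case $\gamma=0$ contains the four main theorems of Balci, Diening and Surnachev [2, Section 4].

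### Previous work

Zhikov's checkerboard [10, 11] and its extension by Esposito, Leonetti and Mingione [7] need exponents on both sides of $d$. The paper [2] removed this restriction by using Cantor contact sets. It has three constructions, according as a critical exponent $p_0$ is below, equal to or above $d$. In each, a divergence-free field is built from a singular skew-symmetric matrix potential. Its boundary flux is computed, and the field is localized and paired with a localized competitor. Each model is then checked in all three regimes.

Balci and Surnachev [4] extended this method to differential forms. Balci [1] used Riesz potential estimates instead of duality to treat nonlocal models. The paper [3] works with a scalar majorant of the field and obtains finer results on singular minimizers, which we do not address. These works keep separate sub-dimensional and super-dimensional constructions.

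### What is new

1. **One construction.** We use a horizontal and a vertical Cantor set at the same time. There is one competitor and one lower bound, and no estimate distinguishes $p_0<d$, $p_0=d$ and $p_0>d$.
2. **Two elementary estimates.** The competitor is a moving average of the Cantor function. The lower bound is the fundamental theorem of calculus on explicit curves. No matrix potential, flux computation, Riesz potential or weak Lebesgue space is needed.
3. **A stronger conclusion.** The boundary datum is linear, and $\gamma$ is arbitrary. In [2] the competitor is discontinuous for $p_0\le d$, and has Hölder exponent $(p_0-d)/(p_0-1)$ for $p_0>d$.

For $\alpha\le1$, both entries of the maximum in (c) match known approximation results. See [5, 6] for the first, and Hästö and Ok [9] for the second.

From [2] we take the ideas of using Cantor sets, of smoothing the Cantor function, and of comparing energies by Young's inequality. Averaging over curves is the classical modulus method [8]. No result of these papers is used. Besides basic measure theory and Sobolev space facts, we need only the Hahn–Banach theorem and, in (d), the range of power weights in $\mathcal A_p$.

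## 2. The construction

We shall find disjoint sets $E_-,E_+$ and a function $u$ with boundary values $t$ whose gradient vanishes outside $E_-$. Every smooth function with these boundary values will be forced to vary on $E_+$.

Fix parameters
$$0<A\le1,\qquad 0<B\le n.$$
Constants in $\lesssim$ depend only on fixed parameters such as $d,A,B$ and the exponents.

**Lemma 1.** *For $0<\theta\le1$ there are a compact set $C_\theta\subset[-\frac12,\frac12]$ and a probability measure $\nu_\theta$ on it such that, for $t\in\mathbb R$ and $0<\varepsilon\le1$,*
$$\nu_\theta([t-\varepsilon,t+\varepsilon])\lesssim\varepsilon^{1-\theta},\qquad|\{\operatorname{dist}(\cdot,C_\theta)\le\varepsilon\}|\lesssim\varepsilon^\theta.$$

*Proof.* For $\theta=1$ take $\{0\}$ with the Dirac mass. Otherwise define $\lambda<\frac12$ by $\lambda^{1-\theta}=\frac12$. Take the usual Cantor set in $[-\frac12,\frac12]$ whose $j$-th stage has $2^j$ disjoint intervals, each of length $\lambda^j$ and mass $2^{-j}=\lambda^{j(1-\theta)}$. If $\lambda^{j+1}<\varepsilon\le\lambda^j$, then $[t-\varepsilon,t+\varepsilon]$ meets at most four of these intervals. The $\varepsilon$-neighbourhood of $C_\theta$ has length at most $3\cdot2^j\lambda^j=3\lambda^{j\theta}$. ∎

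Let $C=C_A\subset\mathbb R$ carry the measure $\nu=\nu_A$. Let $K=(C_{B/n})^n\subset\mathbb R^n$ carry the product measure $\mu$. Define the 1-Lipschitz functions
$$r(x)=\min\{\operatorname{dist}(x,K),\tfrac12\},\qquad s(t)=\min\{\operatorname{dist}(t,C),\tfrac14\},\qquad\delta=\max\{r,s\},$$
and the two phases
$$E_-=\{z\in\Omega:s\le r\},\qquad E_+=\{z\in\Omega:3r\le s\}.$$
The phases meet only in the null set $S=K\times C=\{\delta=0\}$.

By Lemma 1, $|\Omega\cap\{\delta\le\varepsilon\}|\lesssim\varepsilon^{A+B}$. Summing over the shells $2^{-j-1}<\delta\le2^{-j}$, $j\ge1$, gives
$$\int_\Omega\frac{\delta^{-A-B}}{|\log\delta|^2}\lesssim\sum_{j\ge1}\frac1{j^2}<\infty,\qquad\text{and hence}\quad\int_\Omega\delta^{-\sigma}<\infty\ \text{ for }\sigma<A+B.\tag{1}$$

**Lemma 2 (the competitor).** *There is a bounded $u\in t+W_0^{1,1}(\Omega)$ with*
$$|\nabla u|\lesssim\delta^{-A}\,\mathbf 1_{E_-}\quad\text{a.e.}$$
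*If $A<1$, then $u\in C^{0,1-A}(\overline\Omega)$.*

*Proof.* Let $F(t)=2\nu((-\infty,t])-1$. By Lemma 1, $|F(t)-F(t')|\lesssim|t-t'|^{1-A}$ for $t\neq t'$. Put
$$U(x,t)=\frac12\int_{-1}^1F\big(t+r(x)\tau\big)\,d\tau,\qquad u=U+(4r-1)_+\,(t-U).$$
Both functions inherit boundedness, and Hölder continuity if $A<1$, from $F$.

On the open set $\{r<s\}$, the interval $[t-r,t+r]$ misses $C$, and $r<\frac14$. So $u=U$ is locally constant there.

On $\{r>0\}$ we have $U=\Phi(r(x),t)$, where $\Phi(\ell,t)=\frac1{2\ell}\int_{t-\ell}^{t+\ell}F$. The function $\Phi$ is locally Lipschitz for $\ell>0$, and almost everywhere
$$\partial_t\Phi=\frac{F(t+\ell)-F(t-\ell)}{2\ell},\qquad\partial_\ell\Phi=\frac{F(t+\ell)+F(t-\ell)-2\Phi}{2\ell}.$$
Both are bounded in absolute value by $\ell^{-1}\operatorname{osc}_{[t-\ell,t+\ell]}F\lesssim\ell^{-A}$. So $U$, and with it $u$, is locally Lipschitz on $\{r>0\}$ with gradient $\lesssim r^{-A}$. Since $\delta=r$ on $E_-$, this proves the gradient bound.

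We have shown that $u$ is locally Lipschitz off $S$, and its gradient is integrable by (1). As $S$ is a product of $d\ge2$ null subsets of $\mathbb R$, almost every line parallel to an axis misses it. Thus $u$ is absolutely continuous on almost all such lines, and $u\in W^{1,1}(\Omega)$.

Finally, $U=\pm1$ on the faces $t=\pm1$, and $r=\frac12$ on the other faces. So $u-t$ vanishes on $\partial\Omega$ and is Lipschitz near it. ∎

Lemma 2 smooths $\nu$ at scale $r(x)$. For the lower bound we smooth $\mu$ at scale $s(t)$. Choose $y\in K$ with law $\mu$ and, independently, $\zeta$ uniformly in the ball $D=\{|\zeta|\le\frac13\}\subset\mathbb R^n$. For $t\notin C$, the point $y+s(t)\zeta$ has density
$$k_t(x)=\frac{\mu(\{y:|x-y|\le s(t)/3\})}{|D|\,s(t)^n}.$$
The numerator vanishes unless $3r\le s$, and is $\lesssim s^{n-B}$ by Lemma 1. Hence
$$\rho(x,t):=2k_t(x)\lesssim\delta^{-B}\,\mathbf 1_{E_+}\quad\text{a.e.}\tag{2}$$
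For $|t|\ge\frac34$ we have $s(t)=\frac14$, so $k_t$ is one fixed bounded probability density $k$ on $(-1,1)^n$. Define
$$Lw=\int_\Omega k(x)\,\partial_tw\,dz.$$
This functional is continuous on $W^{1,1}(\Omega)$. It vanishes on $C_c^\infty(\Omega)$, hence on $W_0^{1,1}(\Omega)$. Therefore
$$Lw=2M\qquad\text{for all }w\in Mt+W^{1,1}_0(\Omega).\tag{3}$$

**Lemma 3 (the obstruction).** *Every $w\in C^\infty(\Omega)\cap W^{1,1}(\Omega)$ satisfies*
$$|Lw|\le\int_\Omega\rho\,|\nabla w|\,dz.\tag{4}$$

*Proof.* The Lipschitz curve $\Gamma(t)=(y+s(t)\zeta,\,t)$, $|t|<1$, lies in $\Omega$ and has speed at most 2. So for $\frac34<T<1$,
$$|w(\Gamma(T))-w(\Gamma(-T))|\le2\int_{-T}^T|\nabla w(\Gamma(t))|\,dt.$$
Averaging over $(y,\zeta)$ and using $|C|=0$, we get
$$\Big|\int k(x)\big(w(x,T)-w(x,-T)\big)\,dx\Big|\le\int_\Omega\rho\,|\nabla w|\,dz.$$
The integral on the left equals $\int_{\Omega\cap\{|t|<T\}}k\,\partial_tw\,dz$. Let $T\to1$. ∎

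**The function $u$ violates (4):** the left side is 2 by (3), and the right side is 0 by Lemma 2 and (2). It remains to choose integrands for which $u\in W$ and (4) survives passage to the closure.

## 3. One inequality gives all three conclusions

Let $\phi^*(z,\eta)=\sup_{\xi\ge0}(\xi\eta-\phi(z,\xi))$ and $\mathcal F^*(g)=\int_\Omega\phi^*(z,|g|)\,dz$. All our integrands are convex in $\xi$, and $\phi(\cdot,1)$ and $\phi^*(\cdot,1)$ are integrable. They are sums of powers with exponents in a compact subset of $(1,\infty)$, so $\mathcal F(\varepsilon w)=o(\varepsilon)$ as $\varepsilon\downarrow0$ for each $w\in W$.

Young's inequality $\xi\eta\le\phi(z,\xi)+\phi^*(z,\eta)$ gives
$$\int_\Omega|f||g|\le\big(1+\mathcal F^*(g)\big)\|f\|_\phi.\tag{5}$$
Taking $g=1$ shows that $W$ embeds continuously in $W^{1,1}(\Omega)$. In particular $H_0\subset H\cap W_0$. Also $t\in H$.

**Lemma 4.** *The integrand $\phi$ has a gap if, for some $M,N>0$,*
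$$\mathcal F(Mu)+\mathcal F^*(N\rho)<2MN.\tag{6}$$

*Proof.* Both terms on the left are finite. So $u\in W$, and by (5) both sides of (4) are continuous on $W$. Hence (4) holds on all of $H$.

(G1) Since $u$ violates (4), $u\notin H$. Thus $v=u-t$ lies in $W_0\setminus H$.

(G2) By Hahn–Banach there is $\mathcal S\in W^*$ with $\mathcal S=0$ on $H$ and $\mathcal S(v)=-1$. On $H_0$ the functional $\mathcal F+\mathcal S=\mathcal F$ has minimum 0. But $(\mathcal F+\mathcal S)(\varepsilon v)=o(\varepsilon)-\varepsilon<0$ for small $\varepsilon>0$.

(G3) Let $w\in Mt+H_0$. By (3), (4) and Young's inequality,
$$2MN\le\int_\Omega N\rho\,|\nabla w|\le\mathcal F(w)+\mathcal F^*(N\rho).$$
So $\inf_{Mt+H_0}\mathcal F\ge2MN-\mathcal F^*(N\rho)>\mathcal F(Mu)$, while $Mu\in Mt+W_0$. ∎

## 4. Proof of the theorem

We verify (6) for each model. The 4-Lipschitz function $h=2s-3r$ on $\mathbb R^d$ separates the phases:
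$$h\le-\delta\ \text{ on }E_-,\qquad h\ge\delta\ \text{ on }E_+.\tag{7}$$
In (a)–(c) we fix a number $p_0>1$ and take
$$A=\min\Big\{1-\gamma,\frac n{p_0-1}\Big\},\qquad B=A(p_0-1),\qquad N=M^{p_0-1}.$$
Then $A+B=Ap_0$ and $MN=M^{p_0}=N^{p_0'}$, where a prime denotes the conjugate exponent. We show that the left side of (6) is $o(MN)$ as $M\to\infty$. The Hölder assertion of the theorem follows from Lemma 2, since $1-A\ge\gamma$.

### Parts (a) and (b)

In (a), pick any $p_0\in(p^-,p^+)$. For small $\varepsilon>0$ put
$$\omega(\varepsilon)=\frac{2p^+}A\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)},\qquad\text{so that}\quad\varepsilon^{A\omega(\varepsilon)/p^+}=|\log\varepsilon|^{-2}.$$
A modulus of this form also appears in [3, 4]. Let $p=P\circ h$, with $P$ chosen as follows.

* For (a), $P=p^-$ on $(-\infty,0]$ and $P=p^+$ on $(0,\infty)$.
* For (b), $P(0)=p_0$ and $P(\pm\varepsilon)=p_0\pm\omega(\min\{\varepsilon,\varepsilon_0\})$ for $\varepsilon>0$. Here $\varepsilon_0$ is so small that $P$ is nondecreasing with values in $[p^-,p^+]$.

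In both cases (7) gives $p<p_0$ on $E_-\setminus S$ and $p>p_0$ on $E_+\setminus S$. On both sets, $|p-p_0|\ge\omega(\delta)$ where $\delta$ is small. By Lemma 2 and (2),
$$\begin{aligned}\phi(z,|\nabla u|)&\lesssim\delta^{-Ap}=\delta^{-A-B}\,\delta^{A(p_0-p)}&&\text{on }E_-,\\ \phi^*(z,\rho)&\lesssim\delta^{-Bp'}=\delta^{-A-B}\,\delta^{A(p-p_0)/(p-1)}&&\text{on }E_+.\end{aligned}$$
Both right sides are at most $\delta^{-A-B}|\log\delta|^{-2}$ where $\delta$ is small, and are bounded elsewhere. So they are integrable by (1). By dominated convergence, as $M\to\infty$,
$$\frac{\mathcal F(Mu)+\mathcal F^*(N\rho)}{MN}=\int_{E_-}M^{p-p_0}\phi(z,|\nabla u|)+\int_{E_+}N^{p'-p_0'}\phi^*(z,\rho)\longrightarrow0.$$
This proves (6).

In (b), $p$ is continuous on $\overline\Omega$ and equals $p_0$ on $S$. Each point of $S$ is a saddle: outside $S$, we have $p>p_0$ on the vertical line through it and $p<p_0$ on the horizontal hyperplane through it. For $\gamma=0$ and $p_0\le d$, the set $S=K\times\{0\}$ has dimension $d-p_0$. For $\gamma=0$ and $p_0\ge d$, the set $S=\{0\}\times C$ has dimension $(p_0-d)/(p_0-1)$. These are exactly the contact sets of [2]. ∎

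### Part (c)

The hypothesis on $q$ is strict, so we can choose $p_0>p$ and $\beta>\alpha$ with
$$q>p_0+\beta\max\Big\{\frac1{1-\gamma},\frac{p_0-1}n\Big\}=p_0+\frac\beta A.\tag{8}$$
We need $a\in C^\alpha$ with $a=0$ on $\{h\le0\}$ and $a\gtrsim h^\beta$ on $\{h>0\}$. For $\alpha<1$, take $a=h_+^\beta$.

For general $\alpha$, let $\chi_j$ be the standard mollification, at radius $2^{-j-3}$, of the indicator of $\{h>2^{-j-1}\}$. Then $\chi_j=0$ on $\{h\le0\}$, $\chi_j=1$ on $\{h\ge2^{-j}\}$, and $\|\chi_j\|_{C^\alpha}\lesssim2^{j\alpha}$ by scaling. So $a=\sum_{j\ge1}2^{-j\beta}\chi_j$ converges in $C^\alpha$ and has the required properties.

By (7), $a=0$ on $E_-$ and $a\gtrsim\delta^\beta$ on $E_+$. Also, $\phi\ge a\xi^q/q$ implies $\phi^*(z,\eta)\le a^{-1/(q-1)}\eta^{q'}$ where $a>0$. Hence
$$\mathcal F(Mu)\lesssim M^p\int_\Omega\delta^{-Ap},\qquad\mathcal F^*(N\rho)\lesssim N^{q'}\int_\Omega\delta^{-(\beta+Bq)/(q-1)}.$$
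Both integrals are finite by (1). Indeed, $Ap<Ap_0=A+B$, and $(\beta+Bq)/(q-1)<A+B$ is equivalent to (8). Since $p<p_0$ and $q'<p_0'$, both terms are $o(MN)$. ∎

### Part (d)

Recall the standard fact that, for $y$ a block of $m$ coordinates of $\mathbb R^d$, the weight $|y|^\sigma$ belongs to $\mathcal A_p$ if $-m<\sigma<m(p-1)$. We choose $A,B$ and weights $v_\pm\in\mathcal A_p$ such that
$$I_-=\int_\Omega v_-\,\delta^{-Ap}<\infty,\qquad I_+=\int_\Omega v_+^{-1/(p-1)}\delta^{-Bp'}<\infty.$$

* **For bounded $a$,** take $A=1$, $0<B<\min\{n,p-1\}$, $v_-=|t|^\sigma$ and $v_+=1$, where $p-1-B<\sigma<p-1$. Here $C=\{0\}$, so $|t|\lesssim\delta$. The two integrands are $\lesssim\delta^{-(p-\sigma)}$ and $\delta^{-Bp'}$.
* **For bounded $1/a$,** take $B=n$, $0<A<\min\{1,n/(p-1)\}$, $v_-=1$ and $v_+=|x|^{-\sigma}$, where $n-A(p-1)<\sigma<n$. Here $K=\{0\}$, so $|x|\lesssim\delta$. The two integrands are $\lesssim\delta^{-Ap}$ and $\delta^{-(np-\sigma)/(p-1)}$.

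Each of these four powers of $1/\delta$ has exponent below $A+B$, so (1) applies.

Put $a^-=\varepsilon v_-$ and $a^+=v_+/\varepsilon$. For small $\varepsilon$ we have $a^-\le a^+$ on $\Omega$. Let $a=a^-$ on $E_-$ and $a=a^+$ elsewhere. Then $a$, respectively $1/a$, is bounded. Both $a$ and $a^{-1/(p-1)}$ are integrable, because $a$ lies between two $\mathcal A_p$ weights. Finally,
$$\mathcal F(u)+\mathcal F^*(\rho)\lesssim\varepsilon I_-+\varepsilon^{1/(p-1)}I_+,$$
with a constant independent of $\varepsilon$. So (6) holds with $M=N=1$ once $\varepsilon$ is small. ∎

## References

1. A. Kh. Balci, *Nonlocal and mixed models with Lavrentiev gap*, arXiv:2312.05604.
2. A. Kh. Balci, L. Diening, M. Surnachev, *New examples on Lavrentiev gap using fractals*, Calc. Var. Partial Differential Equations 59 (2020), Paper 180; arXiv:1906.04639.
3. A. Kh. Balci, L. Diening, M. Surnachev, *Scalar minimizers with maximal singular sets and lack of Meyers property*, arXiv:2312.15772.
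4. A. Kh. Balci, M. Surnachev, *The Lavrentiev phenomenon in calculus of variations with differential forms*, arXiv:2305.04726.
5. P. Baroni, M. Colombo, G. Mingione, *Regularity for general functionals with double phase*, Calc. Var. Partial Differential Equations 57 (2018), Paper 62.
6. M. Bulíček, P. Gwiazda, J. Skrzeczkowski, *On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals*, arXiv:2110.13945.
7. L. Esposito, F. Leonetti, G. Mingione, *Sharp regularity for functionals with $(p,q)$ growth*, J. Differential Equations 204 (2004), 5–55.
8. B. Fuglede, *Extremal length and functional completion*, Acta Math. 98 (1957), 171–219.
9. P. Hästö, J. Ok, *Optimal approximation results for non-standard growth functionals in the super-dimensional case*, arXiv:2611.15428.
10. V. V. Zhikov, *Averaging of functionals of the calculus of variations and elasticity theory*, Izv. Akad. Nauk SSSR Ser. Mat. 50 (1986), 675–710.
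11. V. V. Zhikov, *On Lavrentiev's phenomenon*, Russian J. Math. Phys. 3 (1995), 249–269.
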